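\documentclass[runningheads,a4paper,11pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\NPadd}{\mathsf{NP}_{\mathrm{add}}}
\newcommand{\Padd}{\mathsf{P}_{\mathrm{add}}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\probbox}[3]{%
\begin{center}
  \framebox[\textwidth]{
  \begin{tabular}{rp{0.8\textwidth}}
    \multicolumn{2}{l}{{\sc #1}}\\
    \textit{Input:}    & #2\\
    \textit{Question:} & #3
  \end{tabular}}
\end{center}}

\title{Many-One Completeness over the Reals\\ with Addition and Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Many-One Completeness over the Reals with Addition and Order}
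\institute{}

\begin{document}
\maketitle

\begin{abstract}
Additive machines compute on real numbers by adding, subtracting and comparing.
Fournier and Koiran (ICALP 2000) proved that the real versions of \textsc{Knapsack}
and \textsc{Traveling Salesman} are $\NP$-complete in this model under Turing
reductions. Completeness under many-one reductions remained open.

We prove that both problems are many-one complete, and that so is ordinary Boolean
\textsc{3-Sat}. In particular, there are complete sets of dimension zero, which is
known to be impossible without the order. The main tool is the rounding algorithm of
Frank and Tardos (Combinatorica 1987), in the comparison-addition form given by
Fischer, Polak and Schmidt (2026). We also obtain parsimonious reductions for real
counting problems, a transfer theorem that covers classes such as $\mathsf{BPP}$ and
$\mathsf{UP}$, and completeness for machines with multiplications of bounded degree.
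An extension to polynomial degree would allow arithmetic formulas to be reconstructed
from a single evaluation.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Combinatorial algorithms are often stated for real weights, and most of them only add,
subtract and compare these weights. The matching complexity theory is the
\emph{additive} fragment of the model of Blum, Shub and Smale~\cite{BSS89}, developed
by Koiran~\cite{Koiran94} and by Cucker and Koiran~\cite{CK95}. It has classes $\Padd$
and $\NPadd$, and satisfiability of additive circuits is $\NPadd$-complete by the usual
generic reduction. It is much less clear whether the familiar hard problems are
complete as well.

The standard test case is \textsc{Real Knapsack}, which asks whether some subset of
$n$ given reals sums to a given target. The classical hardness proof packs many
constraints into one equation by giving each its own block of digits. This requires
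upper and lower bounds on the nonzero quantities involved. An instance of a problem in
$\NPadd$ comes with no such bounds. Its verifier may test any of exponentially many
linear forms in the input, and their values can be arbitrarily close to zero.

The known way around this difficulty is point location. Meyer auf der
Heide~\cite{MadH84} constructed linear decision trees of polynomial depth for
\textsc{Real Knapsack}. Fournier and Koiran showed that such trees can be traversed in
polynomial time with a Boolean oracle, first for $\mathsf{PSPACE}$~\cite{FK98} and then
for $\NP$~\cite{FK00}. Consequently \textsc{Real Knapsack} and \textsc{Real Traveling
Salesman} are $\NPadd$-complete under \emph{Turing} reductions. B\"urgisser and
Cucker~\cite{BC03} carried the method over to counting problems, again with Turing
reductions. The oracle is used adaptively in these proofs, since it chooses the next
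comparison to be made. To our knowledge, it has remained open whether the completeness
results hold under many-one and parsimonious reductions.

A related question concerns Mahaney's theorem~\cite{Mahaney82}, which says that no
sparse set is $\NP$-hard unless $\Ptime=\NP$. Cucker, Koiran and Matamala~\cite{CKM97}
call a set of real vectors \emph{sparse} if its part in $\R^n$ has dimension
$(\log n)^{\Oh(1)}$. They proved that there are no sparse $\NP$-hard sets over the reals
with addition and equality, and Cucker and Grigoriev~\cite{CG01} proved the same for
Koiran's weak model~\cite{Koiran97}. With addition and order there are sparse
Turing-complete sets~\cite{FK00,Fournier01}. This again leaves the many-one case.

Recently, Fischer, Polak and Schmidt~\cite{FPS26} reduced real 3SUM to integer 3SUM.
Along the way they verified that the weight reduction of Frank and Tardos~\cite{FT87}
can be run on real numbers with additions and comparisons alone. We observe that this
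algorithm solves the point location problem of Fournier and Koiran without any oracle.
The step from there to completeness is short, and we claim no new rounding technique.

\paragraph{Our work.}
In Sect.~\ref{sec:completeness} we show that every problem in $\NPadd$ many-one reduces
to Boolean \textsc{3-Sat}. This settles both questions: \textsc{Real Knapsack} and
\textsc{Real Traveling Salesman} are many-one complete, and there are sparse many-one
complete sets.

In Sect.~\ref{sec:beyond} we give parsimonious reductions for counting real witnesses.
We then show that inclusions between classes defined by Boolean witnesses are the same
for constant-free additive machines as for Turing machines. This includes classes not
known to contain $\NP$, for which an $\NP$ oracle is too strong a tool.

Next, in Sect.~\ref{sec:multiplication}, we allow multiplication. Completeness persists
as long as the degree in the input is bounded by a constant.

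Finally, Sect.~\ref{sec:limits} examines our hypotheses. Without the order,
\textsc{Real Knapsack} is not many-one complete. For polynomial degree we do not settle
the question, but we show that a reduction to a Boolean problem would have a strong
consequence for learning arithmetic formulas.

\section{Preliminaries}
\label{sec:preliminaries}

We use the machine model of~\cite{BCSS98}. A \emph{problem} is a subset of the disjoint
union of the spaces $\R^n$, and $x\in\R^n$ has size $n$. A set of bit strings is a problem
too. A \emph{machine} has a finite program and registers that hold reals. It may use the
constants $0$ and $1$ and a fixed vector $c\in\R^k$ of further constants. It is
\emph{constant-free} if $k=0$. In one step it moves data, performs an arithmetic operation,
or branches on the sign of a register. It accepts or rejects by its halting state. The
sequence of signs seen in a run is its \emph{path}.

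A machine is \emph{additive} if its only arithmetic operations are $+$ and $-$. Such a
machine can simulate a Turing machine with polynomial overhead. By repeated doubling it
can also multiply a real by an integer written in binary. The class $\Padd$ consists of
the problems decided by additive machines in polynomial time.

A \emph{verifier} for a problem $A$ is a polynomial-time machine $M$, together with a
polynomial $m$, such that $x\in\R^n$ lies in $A$ if and only if $M$ accepts $(x,y)$ for
some \emph{witness} $y\in\R^{m(n)}$. The class $\NPadd$ consists of the problems with an
additive verifier. Koiran~\cite{Koiran94} proved that every such problem also has an
additive verifier with witnesses in $\{0,1\}^{m(n)}$ and no new constants. A
\emph{many-one reduction} from $A$ to $B$ is a polynomial-time map $\psi$ with
$x\in A\Leftrightarrow\psi(x)\in B$. It is computed by an additive machine unless we say
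otherwise.

We use the Cook--Levin theorem in its parsimonious form~\cite{Papadimitriou94}: a Boolean
circuit can be converted in polynomial time into a 3-CNF formula with the same number of
satisfying assignments.

For an integer polynomial $g$, let $\|g\|$ be the sum of the absolute values of its
coefficients. This norm is submultiplicative. The following standard fact about linear
inequalities also underlies Koiran's theorem.

\begin{lemma}
\label{lem:basic}
Let $z\in\R^r$ and $L\geq1$. For $i=1,\ldots,t$, let $\sigma_i\in\{-1,0,1\}$ and
$g_i=b_i+\sum_{j=1}^m a_{ij}Y_j$, where $a_{ij},b_i\in\Z[Z_1,\ldots,Z_r]$ and
$\|g_i\|\leq L$. Put $h=2m+1$. If the system
\[
  \sign g_i(z,y)=\sigma_i,\qquad i=1,\ldots,t,
\]
has a solution $y\in\R^m$, then it has one of the form $y_j=D_j(z)/D(z)$ with $D(z)>0$,
where
\begin{itemize}
\item $D$ is the determinant of an $h\times h$ matrix with entries among
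      $0,\pm1,\pm a_{ij}$, and
\item each $D_j$ is a difference of two determinants, each obtained by replacing one
      column of this matrix by a column with entries among $0,\pm1,\pm b_i$.
\end{itemize}
In particular, $\|D\|$ and $\|D_j\|$ are at most $2\,h!\,L^h$.
\end{lemma}
\begin{proof}
Write $y=y^+-y^-$ with $y^+,y^-\geq0$, and add a variable $0\leq\varepsilon\leq1$.
Require $g_i(z,y)=0$ if $\sigma_i=0$, and $\sigma_ig_i(z,y)\geq\varepsilon$ otherwise.
These constraints define a pointed polyhedron in $\R^h$ that contains a point with
$\varepsilon>0$. The maximum of $\varepsilon$ is therefore positive and attained at a
vertex. The vertex is the unique solution of $h$ tight constraints. After negating one
of these equations if necessary, their determinant is positive. Now apply Cramer's rule.
\qed
\end{proof}

\section{Settling the Completeness Question via Rounding}
\label{sec:completeness}

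\subsection{Rounding with Additions and Comparisons}

Call $v\in\Z^r$ an \emph{$s$-rounding} of $z\in\R^r$ if $\sign(b\cdot v)=\sign(b\cdot z)$
for all $b\in\Z^r$ with $\|b\|_1\leq2^s$.

\begin{theorem}[\cite{FT87,FPS26}]
\label{thm:rounding}
There is a constant-free additive machine that, given $z\in\R^r$ and $s\in\N$, outputs
the binary encoding of an $s$-rounding of $z$ in time polynomial in $r$ and $s$.
\end{theorem}

The version in~\cite[Theorem~1.4]{FPS26} is stated for $b\in\{-1,0,1\}^r$. We need
exponentially large coefficients, so we recall the argument with these parameters. It
uses the following result of Lenstra, Lenstra and Lov\'asz~\cite{LLL82}. Given
$\alpha\in\Q^r$ and a rational $\varepsilon\in(0,1)$, a Turing machine finds in polynomial
time $p\in\Z^r$ and $q\in\Z$ with $1\leq q\leq2^{r^2}\varepsilon^{-r}$ and
$\|q\alpha-p\|_\infty\leq\varepsilon$.

\begin{proof}
Let $N=2^s$, $Q=2^{r^2}(4N)^r$ and $K=4NQ$. While $z\neq0$, perform the following round.
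Let $\beta=\|z\|_\infty$ and $\alpha_j=\lfloor Kz_j/\beta\rfloor/K$. The numerator of
$\alpha_j$ is found by binary search, comparing $Kz_j$ with $\ell\beta$ for integers
$|\ell|\leq K$. Compute $p$ and $q$ for $\alpha$ and $\varepsilon=1/(4N)$. Record $p$, and
replace $z$ by $z'=qz-\beta p$.

If $z_j\in\{0,\pm\beta\}$, then $\alpha_j=z_j/\beta$ is an integer. Hence $p_j=q\alpha_j$
and $z'_j=0$. So the support shrinks in each round, and the number $\rho$ of rounds is at
most $r$. Moreover,
\[
  \|z'\|_\infty\leq\beta\Bigl(\frac{q}{K}+\frac1{4N}\Bigr)\leq\frac{\beta}{2N}\enspace.
\]
For $\|b\|_1\leq N$ we thus have $q\,(b\cdot z)=\beta\,(b\cdot p)+b\cdot z'$ with
$|b\cdot z'|\leq\beta/2$. So $b\cdot z$ has the sign of $b\cdot p$ if this integer is
nonzero, and the sign of $b\cdot z'$ otherwise.

Let $p^{(1)},\ldots,p^{(\rho)}$ be the recorded vectors. By induction, the original
$b\cdot z$ has the sign of the first nonzero number among the $b\cdot p^{(i)}$, and it is
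zero if there is none. Since $\|p^{(i)}\|_\infty\leq Q$, we have
$|b\cdot p^{(i)}|\leq NQ\leq K-1$. Therefore $v=\sum_iK^{\rho-i}p^{(i)}$ is an
$s$-rounding. All integers used have polynomially many bits, and reals are only added,
subtracted, compared, and multiplied by such integers.
\qed
\end{proof}

\subsection{Many-One Completeness of Satisfiability}

A single rounding answers every comparison that a verifier can make, whatever its
witness. The real input can therefore be discarded before the witness is chosen.

\begin{lemma}
\label{lem:compile}
Let $m$ and $T$ be polynomials, and let $M$ be an additive machine that halts within
$T(n)$ steps on all $(x,u)\in\R^n\times\{0,1\}^{m(n)}$. There is a polynomial-time
additive machine with the same constants that maps $x$ to a Boolean circuit $\Gamma_x$
such that $\Gamma_x(u)=1$ if and only if $M$ accepts $(x,u)$.
\end{lemma}
\begin{proof}
Let $z=(1,c,x)$, and compute a $T(n)$-rounding $v$ of $z$. Consider the Turing machine
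that simulates $M$ on input $(v,u)$ as follows. For each register it stores an integer
vector $b$, meant to represent the real $b\cdot z$. Inputs, constants and witness bits
are represented by unit vectors or by the zero vector. Additions and subtractions are
performed on the vectors. A test is answered with $\sign(b\cdot v)$. The simulation stops
after $T(n)$ steps of $M$.

After $t$ steps every stored vector satisfies $\|b\|_1\leq2^t$. By induction on $t$, each
test is answered correctly and each vector represents the true content of its register.
The simulation takes polynomial time. Convert it into a circuit and fix the bits of $v$.
\qed
\end{proof}

\begin{theorem}
\label{thm:sat}
\textsc{3-Sat} is $\NPadd$-complete under many-one reductions. The reduction from a
problem $A$ uses only the constants of a verifier for $A$.
\end{theorem}
\begin{proof}
An additive machine can check that its input is a bit string, so \textsc{3-Sat} lies in
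$\NPadd$. For $A\in\NPadd$, take a verifier with Boolean witnesses. By
Lemma~\ref{lem:compile}, $x\in A$ if and only if $\Gamma_x$ is satisfiable. Convert
$\Gamma_x$ into a 3-CNF formula.
\qed
\end{proof}

The set \textsc{3-Sat} has only finitely many points in each $\R^n$.

\begin{corollary}
There is a set of dimension zero that is $\NPadd$-complete under many-one reductions.
\qed
\end{corollary}

Recall that $\Padd=\NPadd$ implies $\NP\subseteq\Ppoly$~\cite{Koiran94}. Unless this
collapse occurs, the analogue of Mahaney's theorem is thus false over the reals with
addition and order.

\subsection{Knapsack and Traveling Salesman}

We now turn to the two problems from the introduction.

\probbox{Real Knapsack}{Reals $x_1,\ldots,x_n$ and $t$.}{Is there a set
$S\subseteq\{1,\ldots,n\}$ with $\sum_{i\in S}x_i=t$?}

\probbox{Real Traveling Salesman}{A complete graph with real edge lengths, and a real
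$t$.}{Is there a Hamiltonian cycle of length at most $t$?}

\begin{theorem}
\label{thm:knapsack}
\textsc{Real Knapsack} and \textsc{Real Traveling Salesman} are $\NPadd$-complete under
many-one reductions.
\end{theorem}
\begin{proof}
Both problems clearly lie in $\NPadd$. Their restrictions to integer data are $\NP$-hard
in the classical sense~\cite{Papadimitriou94}. An additive machine can run a classical
reduction from \textsc{3-Sat} and then convert each resulting integer from binary into
the content of one register. Compose this with Theorem~\ref{thm:sat}.
\qed
\end{proof}

The same proof applies to every problem in $\NPadd$ whose restriction to integer data is
$\NP$-hard. One example is \textsc{Real Knapsack} with the target fixed to~$1$. Indeed,
an integer instance $(x_1,\ldots,x_n,t)$ is equivalent to the instance with items
$2x_1,\ldots,2x_n,1-2t$ and target~$1$.

\section{Reductions for Other Complexity Classes}
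\label{sec:beyond}

\subsection{Counting Real Witnesses}

The class $\#\Padd$ of B\"urgisser and Cucker~\cite{BC03} consists of the functions
\[
  f(x)=\bigl|\{y\in\R^{m(n)} : M\text{ accepts }(x,y)\}\bigr|\in\N\cup\{\infty\},
\]
where $M$ is an additive verifier. A \emph{parsimonious reduction} from $f$ to $g$ is a
polynomial-time map $\psi$ with $f=g\circ\psi$.

\begin{theorem}
\label{thm:counting}
For every $f\in\#\Padd$ there is a polynomial-time additive machine that maps $x$ to two
3-CNF formulas $\varphi$ and $\chi$ with the following property. If $\chi$ is
satisfiable, then $f(x)=\infty$. Otherwise $f(x)$ is the number of satisfying assignments
of $\varphi$.
\end{theorem}
\begin{proof}
Let $M$ define $f$ and run for at most $T$ steps. Put $z=(1,c,x)$ and $h=2m+1$. A sequence
$\pi$ of at most $T$ signs determines a formal run of $M$, in which the $i$-th test is
answered with $\pi_i$. Call $\pi$ \emph{accepting} if this run uses exactly these signs
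and accepts within $T$ steps. From $\pi$ we can decide this in polynomial time and compute
the tested forms $g_i=b_i\cdot Z+a_i\cdot Y$. They have integer coefficients, and
$\|g_i\|\leq2^T$. Let
\[
  W_\pi(z)=\{y\in\R^m:\sign g_i(z,y)=\pi_i\text{ for all }i\}\enspace.
\]
The witnesses for $x$ form the disjoint union of the sets $W_\pi(z)$ over all accepting
$\pi$.

Choose a polynomially bounded $s$ with $2^s\geq2\,h!\,2^{T(h+1)}$, and compute an
$s$-rounding $v$ of $z$. Its first entry $v_0$ is positive. So $z'=v/v_0$ is a rational
vector with first entry~$1$.

We claim that $W_\pi(z)\neq\emptyset$ if and only if $W_\pi(z')\neq\emptyset$. Suppose that
$W_\pi(z)\neq\emptyset$, and apply Lemma~\ref{lem:basic}. Here $D$ is a positive integer.
Each $D_j$ is an affine function of $Z$, and we regard it as a linear form by reading its
constant term as a coefficient of the first coordinate. The forms
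$D\,b_i\cdot Z+\sum_ja_{ij}D_j$ have norm at most $2^s$ and have sign $\pi_i$ at $z$. They
therefore have sign $\pi_i$ at $z'$, and so $(D_j(z')/D)_j\in W_\pi(z')$. The converse is
symmetric.

The set $W_\pi(z)$ is relatively open in the affine space defined by its equations. Let
$r_\pi$ be the rank of $\{a_i:\pi_i=0\}$. A nonempty $W_\pi(z)$ is a single point if
$r_\pi=m$, and it is infinite otherwise.

Given $v$ and $\pi$, a Turing machine can compute $r_\pi$, and it can decide
$W_\pi(z')\neq\emptyset$ by linear programming. Encode each $\pi$ by exactly one bit string
of a fixed length. Let $\varphi$ count the accepting $\pi$ with $W_\pi(z')\neq\emptyset$
and $r_\pi=m$. Let $\chi$ count those with $W_\pi(z')\neq\emptyset$ and $r_\pi<m$.
\qed
\end{proof}

\begin{corollary}
Counting the solutions of \textsc{3-Sat}, and counting those of \textsc{Real Knapsack},
are complete under parsimonious reductions for the finite-valued functions in $\#\Padd$.
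\end{corollary}
\begin{proof}
Both functions lie in $\#\Padd$, so it remains to recall a parsimonious reduction from the
first to the second. Use one decimal digit per variable and one per clause. Each literal
gives an item with a $1$ in the digit of its variable and in the digit of every clause
containing it. Each clause gives two items, with $1$ and $2$ in its digit. The target has
$1$ in each variable digit and $4$ in each clause digit. No carries occur. An assignment
extends to exactly one solution if it is satisfying, and to none otherwise.
\qed
\end{proof}

\subsection{A General Transfer Theorem}

We describe complexity classes by leaf languages~\cite{BCS92}. An \emph{acceptance rule}
$\mathcal C$ is a pair $(\mathit{Yes},\mathit{No})$ of disjoint sets of bit strings. Let
$M$ be a polynomial-time machine, and let $q(n)$ be polynomially bounded and computable in
time polynomial in $n$. The \emph{table} of an input $x$ of size $n$ lists the answers of
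$M$ on $(x,u)$ for all $u\in\{0,1\}^{q(n)}$, in lexicographic order. We say that $(M,q)$
\emph{recognizes} $A$ if the table lies in $\mathit{Yes}$ for all $x\in A$ and in
$\mathit{No}$ for all $x\notin A$.

Let $\mathcal C_{\mathrm{add}}$ be the class of problems recognized by constant-free
additive machines. Let $\mathcal C_{\mathrm{bit}}$ be the class of languages recognized by
Turing machines. Suitable rules give $\Ptime$, $\mathsf{RP}$, $\mathsf{BPP}$,
$\mathsf{UP}$, $\NP\cap\mathsf{coNP}$, $\NP$, $\oplus\Ptime$ and $\mathsf{PP}$.

\begin{theorem}
\label{thm:transfer}
For any two acceptance rules, $\mathcal C_{\mathrm{add}}\subseteq\mathcal D_{\mathrm{add}}$
holds if and only if $\mathcal C_{\mathrm{bit}}\subseteq\mathcal D_{\mathrm{bit}}$.
\end{theorem}
\begin{proof}
On rational inputs, a Turing machine can simulate a constant-free additive machine with
polynomial overhead, by using a common denominator.

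Assume $\mathcal C_{\mathrm{add}}\subseteq\mathcal D_{\mathrm{add}}$, and let
$B\in\mathcal C_{\mathrm{bit}}$. Let $A$ consist of the real vectors that yield a string of
$B$ when positive entries are replaced by $1$ and all others by $0$. Then
$A\in\mathcal C_{\mathrm{add}}\subseteq\mathcal D_{\mathrm{add}}$. Restricting a machine for
$A$ to Boolean inputs shows $B\in\mathcal D_{\mathrm{bit}}$.

Now assume $\mathcal C_{\mathrm{bit}}\subseteq\mathcal D_{\mathrm{bit}}$, and let $(M,q)$
recognize $A$ under $\mathcal C$ in time $T(n)$. For $x\in\R^n$, let $w(x)$ encode the
$T(n)$-rounding of $(1,x)$ given by Theorem~\ref{thm:rounding}. We use $n+1$ blocks of
equal length, padded so that the total length is a strictly increasing polynomial
$\lambda(n)$.

Decode an arbitrary bit string $w$ as follows. Take the largest $n\geq1$ with
$\lambda(n)\leq|w|$, read signed integers $v_0,\ldots,v_n$ from the first $\lambda(n)$
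bits, and set
\[
  \delta(w)=(v_1,\ldots,v_n)/\max\{v_0,1\}\enspace.
\]
If there is no such $n$, let $\delta(w)=0\in\R^1$. The language $B=\delta^{-1}(A)$ lies in
$\mathcal C_{\mathrm{bit}}$, because we can simulate $M$ on $\delta(w)$. Hence some Turing
machine $M'$ and function $q'$ recognize $B$ under $\mathcal D$.

As in Lemma~\ref{lem:compile}, $M$ takes the same path on $(x,u)$ and on
$(\delta(w(x)),u)$ for every $u$. The two inputs have the same table, so $x\in A$ if and
only if $w(x)\in B$. The additive machine that computes $w(x)$ and then runs $M'$
recognizes $A$ under $\mathcal D$, with witness length $q'(\lambda(n))$.
\qed
\end{proof}

For example, constant-free additive machines can be derandomized if and only if
$\mathsf{BPP}=\Ptime$.

\section{Machines with Multiplications of Bounded Degree}
\label{sec:multiplication}

We now admit multiplication, but no division. Along a path, each register then holds an
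integer polynomial in variables $X$, $C$ and $Y$ that stand for the input, the constants
and the witness.

Fix $d\geq1$. A machine has \emph{degree $d$} if there is a polynomial $T=T(n)$ with the
following property. Every run takes at most $T$ steps, and along its path every register
has the form
\begin{equation}
\label{eq:form}
  g=b(X,C)+\sum_j a_j(C)\,Y_j\enspace,
\end{equation}
with degree at most $d$ in $X$, degree at most $T$ in $C$, and $\|g\|\leq2^T$. Boolean
guesses remain unrestricted, as a verifier can obtain bits from the signs of witness
entries.

Degree~$1$ covers the \emph{linear} machines~\cite{Meer92,Koiran94}, which may multiply
registers by their constants. Degree~$2$ covers, for instance, the natural verifier for
quadratic assignment with real flows and distances.

To round polynomials we treat monomials as separate coordinates. Etscheid et
al.~\cite{EKMR15} use this device to apply the Frank--Tardos theorem to the coefficients
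of a polynomial. We apply the theorem to the values of the monomials instead.

\begin{theorem}
\label{thm:degree}
Every problem with a verifier of degree $d$ has a many-one reduction to \textsc{3-Sat}
that is computed by a machine of degree $d$ with the same constants. If the verifier is
linear, then so is the reduction.
\end{theorem}
\begin{proof}
Let $M$ be a verifier for $A$ with $k$ constants and witness length $m$. Put $h=2m+1$ and
$\Lambda=2\,h!\,2^{Th}$. Consider the monomials of degree at most $d$ in $X$ and at most
$(h+1)T$ in $C$. There are at most $(n+1)^d((h+1)T+1)^k$ of them, which is polynomial as
$d$ and $k$ are fixed. Evaluate them at $(x,c)$ and compute an $s$-rounding $v$ of the
resulting vector, where $s=T+\lceil\log_2\Lambda\rceil$. This computation has degree $d$.
For $d=1$ it multiplies only by constants.

From $v$, a Turing machine can determine the sign at $(x,c)$ of every integer combination
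of these monomials that has norm at most $2^s$. We use this in the following
nondeterministic algorithm on input $v$.
\begin{enumerate}
\item Guess $D\in\Z[C]$ and $D_1,\ldots,D_m\in\Z[X,C]$ of norm at most $\Lambda$, degree at
      most $d$ in $X$, and degree at most $hT$ in $C$. Reject unless $D(c)>0$.
\item Simulate $M$, storing each register as a list of coefficients. Answer a test of a
      register~\eqref{eq:form} with the sign of $bD+\sum_ja_jD_j$ at $(x,c)$. Accept if $M$
      accepts.
\end{enumerate}

The polynomial in Step~2 is a combination of our monomials and has norm at most
$2^T\Lambda\leq2^s$. By induction, Step~2 follows the run of $M$ on $x$ and the witness
$y_j=D_j(x,c)/D(c)$. In particular, the bounds on the registers hold throughout, and the
simulation takes polynomial time. So the algorithm can accept only if $x\in A$.

Conversely, let $x\in A$, and apply Lemma~\ref{lem:basic} to the tests on an accepting
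path. Each determinant in $D_j$ has just one column that involves $X$. Hence $D$ and the
$D_j$ meet the bounds of Step~1. The witness they define takes the same path, so the
algorithm accepts. The Cook--Levin theorem turns the algorithm and its input $v$ into the
desired formula.
\qed
\end{proof}

As in Theorem~\ref{thm:knapsack}, it follows that \textsc{Real Knapsack} is many-one
complete for the problems with linear verifiers. For each fixed $d$, it is likewise
complete for the problems with verifiers of degree $d$.

\section{Limits of Many-One Reductions}
\label{sec:limits}

\subsection{Addition without Order}

Theorem~\ref{thm:knapsack} fails if additive machines can only test for equality with zero.

\begin{theorem}
\label{thm:unordered}
Over the reals with addition and equality, \textsc{Real Knapsack} is not $\NP$-complete
under many-one reductions.
\end{theorem}
\begin{proof}
Let $A$ consist of all $x\in\R^n$, $n\geq2$, such that $(x_1,x_2)=(j,j^2)$ for an integer
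$0\leq j<2^n$. This can be verified by guessing the bits of $j$. Suppose that $A$ reduces to
\textsc{Real Knapsack} in time $T(n)$. Choose $n$ with $2^n>2T(n)$, and restrict the
reduction to the plane $x_3=\cdots=x_n=0$.

Follow the path on which every test of an affine function that is not identically zero
returns ``nonzero''. The set $U$ of inputs taking this path is the complement of at most
$T(n)$ lines. On $U$ the reduction agrees with an affine map $\psi$. A line meets the
parabola at most twice, so $U$ contains a point $p\in A$.

The instance $\psi(p)$ lies on a hyperplane that consists of yes-instances. The preimage of
this hyperplane under $\psi$ contains a line through $p$. Since $p\in U$, all but finitely
many points of that line lie in $U$, and hence in $A$. But $A$ has only finitely many
points in the plane.
\qed
\end{proof}

\subsection{Polynomial Degree}

Call a machine \emph{weak} if it satisfies the definition of
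Sect.~\ref{sec:multiplication} with $T(n)$ in place of $d$. This is the division-free form
of Koiran's weak model~\cite{Koiran97}. The following problem has a constant-free weak
verifier with Boolean witnesses. A \emph{formula} here has gates $+,-,\times$, and each of
its leaves is a variable or the constant~$1$.

\probbox{Formula Value}{A point $a\in\R^n$ and a real $z$.}{Is there a formula $G$ with at
most $n$ leaves such that $G(a)=z$?}

We use Kaltofen's factoring theorem~\cite{Kaltofen89}. Given a division-free circuit for a
nonzero integer polynomial, and unary bounds on its degree and coefficient length, a
randomized polynomial-time algorithm outputs, with high probability, division-free
circuits over $\Q$ for its irreducible factors.

\begin{theorem}
\label{thm:barrier}
Suppose that a constant-free weak machine many-one reduces \textsc{Formula Value} to some
set of bit strings, and outputs a bit string on every input. Then there is a randomized
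polynomial-time algorithm for the following task. Given $n$ in unary, it asks for the value
of an unknown formula $G$ with $n$ variables and at most $n$ leaves at one integer point.
With probability at least $2/3$ it then outputs an arithmetic circuit over $\Q$ for the
polynomial $G$, whose only division is by a nonzero constant.
\end{theorem}
\begin{proof}
We may assume that the reduction tests each output bit before halting, so that its path
determines its output. Let $T$ be its bound for inputs of size $n+1$. Over all paths it
tests at most $T3^T$ nonzero polynomials in $\Z[X_1,\ldots,X_n,Z]$. Up to scalars, these
have at most $T^23^T$ irreducible factors over $\Q$.

If such a factor $H$ is not a scalar multiple of $Z-G$, then $H(X,G(X))$ is a nonzero
polynomial of degree at most $nT$. Let $K$ be the least power of two with
$K\geq100\,nT^33^T$, and choose $a\in\{1,\ldots,K\}^n$ uniformly. By the Schwartz--Zippel
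lemma, with probability at least $0.99$ none of these nonzero polynomials vanishes at $a$.
Assume that this is the case.

Ask for $z=G(a)$ and run the reduction on $(a,z)$, recording a circuit for each tested
polynomial. All values have polynomially many bits, because the machine is weak. Some
nonzero tested polynomial $P$ vanishes at $(a,z)$. Otherwise a whole neighborhood of
$(a,z)$ would take the same path and would consist of yes-instances. This is impossible,
since the yes-instances form a finite union of hypersurfaces.

Find such a $P$ by randomized identity testing, and factor it. By the choice of $a$, the
only irreducible factor that vanishes at $(a,z)$ is $H=\mu(Z-G)$, for a rational
$\mu\neq0$. We recognize it by evaluating the factors modulo a random prime. Finally,
\[
  G=-\frac{H(X,0)}{H(0,1)-H(0,0)}\enspace.
\]
The total error of the randomized subroutines can be made smaller than $0.1$.
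\qed
\end{proof}

To our knowledge, no polynomial-time reconstruction algorithm for general formulas is
known, even with polynomially many evaluations.

\section{Conclusion}
\label{sec:conclusion}

We have shown that \textsc{Real Knapsack}, \textsc{Real Traveling Salesman} and Boolean
\textsc{3-Sat} are many-one complete for $\NP$ over the reals with addition and order.
Corresponding results hold for counting and for machines of any fixed degree, and they
depend on the order.

The case of polynomial degree with Boolean witnesses remains open.
Theorem~\ref{thm:barrier} is an obstacle only for many-one reductions, because a Turing
reduction could ask its oracle for a fitting formula. It would be interesting to know
whether such reductions to a Boolean problem exist. They would yield algebraic computation
trees of polynomial depth for all these problems. Grigoriev's theorem on range
searching~\cite{Grigoriev00} bounds the number of branchings of such trees, but not the
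number of arithmetic operations.

\end{document}
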